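\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{define}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\Maslov}{\mathrm{Maslov}(\vp)}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Counting unstable eigenvalues of traveling waves]{Counting unstable eigenvalues of traveling waves in activator-inhibitor systems}
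\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study pulses and fronts in activator-inhibitor systems with skew-gradient structure and equal diffusivities. The Maslov index of such a wave is known to give a parity formula and a lower bound for the number of unstable eigenvalues. We replace both by an identity that holds without nondegeneracy assumptions. A trace inequality then bounds the number of all unstable eigenvalues, real or not, from above, and we give conditions under which the Maslov index is the exact count. Every set of eigenvalue counts that the identity allows for a simple translational eigenvalue is attained by a front of a two-component system. As an application, we prove a stability criterion for monotone fronts that involves only the slope of the profile.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The Maslov index of a traveling wave records the twisting of an unstable manifold along the wave. It can be computed from the traveling wave equation alone, so one would like to know how much it says about stability. In this work we answer that question for activator-inhibitor systems with equal diffusivities. We identify the spectral quantity that the index equals, we bound the number of unstable eigenvalues that it misses, and we construct waves for which it misses any prescribed even number.

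Our starting point is the theorem of Cornwell and Jones \cite{CJ}, which builds on work of Chardard and Bridges \cite{CB}. It concerns pulses $\vp=(\hat u,\hat v)(z)$, $z=x-ct$, of
\begin{equation}\label{AI}
\begin{aligned}
u_t&=u_{xx}+f(u)-\sigma v,\\
v_t&=v_{xx}+g(v)+\alpha u,
\end{aligned}\qquad \sigma,\alpha>0.
\end{equation}
Suppose that the pulse is transversely constructed, that its tails are monotone with the generic decay rates, and that its conjugate points are regular. Then the Evans function $D(\lambda)$, normalized to be positive for large $\lambda$, satisfies
\begin{equation}\label{parity}
\sign D'(0)=(-1)^{\Maslov}\sign M,\qquad M=\int_{-\infty}^\infty e^{cz}\left(\frac{(\hat u')^2}{\sigma}-\frac{(\hat v')^2}{\alpha}\right)dz.
\end{equation}
This determines the number of unstable eigenvalues modulo two.

Cornwell \cite{Corn} later proved that $|\Maslov|$ is at most the number of real nonnegative eigenvalues, for pulses of general skew-gradient systems. Xing \cite{Xing} obtained a corresponding inequality for fronts, under a definiteness assumption on the inhibitors at the rest states. Both authors give exact counts for the FitzHugh-Nagumo equation, Cornwell for fast pulses (see also \cite{CJ18}) and Xing for fronts with a strongly damped inhibitor. Results of the same two kinds for standing pulses are due to Chen and Hu \cite{CH14} and to Li, Xing and Yang \cite{LXY}. The general theorems in these papers are lower bounds, and they concern only real eigenvalues.

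We work in the skew-gradient class \cite{Yan}
\begin{equation}\label{SG}
U_t=U_{xx}+Q\nabla F(U),\qquad U\in\bbR^n,\quad Q=\diag(I_{n_1},-I_{n_2}),
\end{equation}
with $F\in C^3$ and $n_1,n_2\geq1$. System (\ref{AI}) takes this form in the variables $U=(u/\sqrt\sigma,v/\sqrt\alpha)$. By a \emph{wave} we mean a nonconstant solution $\vp(x-ct)$, $c\in\bbR$, that has limits $U_\pm$ at $\pm\infty$ and satisfies the following condition.
\begin{enumerate}[label=(A)]
\item All eigenvalues of $B_\pm=Q\nabla^2F(U_\pm)$ have negative real part.
\end{enumerate}
This is our only standing assumption.

The linearization about $\vp$ is symmetric with respect to an indefinite form, the Krein form. This divides the positive eigenvalues into $k_+$ of positive type and $k_-$ of negative type. It also attaches a sign to each Jordan chain at $\lambda=0$, and we let $\nu$ be the number of negative chains. When zero is a simple eigenvalue, $\nu=0$ if $M>0$ and $\nu=1$ if $M<0$. In \S3 we prove that
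\begin{equation}\label{index intro}
\Maslov=\nu+k_--k_+ .
\end{equation}
Reducing modulo two gives (\ref{parity}), and the triangle inequality gives the lower bound. For simple eigenvalues, (\ref{index intro}) is what the homotopy argument and the crossing forms of \cite{Corn} lead one to expect. The proof given here covers eigenvalues of any multiplicity and crossings of any degeneracy.

The identity does not see nonreal eigenvalues, or pairs of real eigenvalues of opposite type. These are the subject of \S4. Let $a_1\geq a_2\geq\cdots$ and $d_1\geq d_2\geq\cdots$ be the max-min values of the self-adjoint operators that govern the activators and the inhibitors separately. If the Krein form has inertia $(r,s)$ on the spectral subspace of the closed right half-plane, we show that the eigenvalues there satisfy
\begin{equation}\label{trace intro}
\sum_{\re\lambda\geq0}\lambda\ \leq\ (a_1+\dots+a_r)+(d_1+\dots+d_s).
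\end{equation}
The left side is nonnegative, and (\ref{index intro}) fixes $r-s$. For every transversely constructed pulse of (\ref{AI}), this gives a finite upper bound on the total number of unstable eigenvalues. The bound depends only on $\Maslov$, the sign of $M$, and two scalar Sturm-Liouville problems. Inequality (\ref{trace intro}) refines Ky Fan's inequality \cite{Fan}, which has the $r+s$ largest of all the $a_j$ and $d_j$ on the right and gives no bound once $f'(0)>c^2/4$. Indefinite versions of Fan's theorems are known for real, separated spectra \cite{Beb}, and variational estimates for real eigenvalues are given in \cite{LS}. We have not found (\ref{trace intro}) in the literature, even for matrices.

In \S5 we show that (\ref{index intro}) is the only general relation between these integers. For any $k_+$ and $k_-$, any number of nonreal unstable pairs, and either sign of $M$, there is a front of a system (\ref{AI}) with exactly these data. In particular, a wave with $\Maslov=0$ and $M>0$ can have arbitrarily many unstable eigenvalues. The same data are realized by pulses if more components are allowed; we do not settle whether two components suffice for pulses.

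Finally, \S6 contains an analogue for (\ref{AI}) of the stability of monotone scalar fronts \cite{FM}. Whatever $f$, $g$ and $c$ may be, a monotone front is stable if $0<d\hat v/d\hat u<\sqrt{\alpha/\sigma}$ everywhere, and unstable if $d\hat v/d\hat u>\sqrt{\alpha/\sigma}$ everywhere.

\section{The Eigenvalue Problem and the Krein Form}
Put $B(z)=Q\nabla^2F(\vp(z))$. The linearization about $\vp$ is $L=\p_z^2+c\p_z+B(z)$, acting on bounded, uniformly continuous functions. As in \cite{HLS,Corn,Xing}, we conjugate by $e^{cz/2}$ and consider
\begin{equation}\label{L}
\cL=\p_z^2-\frac{c^2}{4}+B(z)=\begin{pmatrix}L_1&-C(z)\\ C(z)^T&L_2\end{pmatrix}
\end{equation}
on $L^2(\bbR,\bbC^n)$, with domain $H^2$. The blocks $L_1,L_2$ are self-adjoint Schr\"odinger operators, and we set $b=\sup_z\|C(z)\|$. For (\ref{AI}),
\[
L_1=\p_z^2-\tfrac{c^2}{4}+f'(\hat u),\qquad L_2=\p_z^2-\tfrac{c^2}{4}+g'(\hat v),\qquad C=b=\sqrt{\sigma\alpha}.
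\]
We write $\langle\cdot,\cdot\rangle$ for the $L^2$ product. Expressions such as $\langle\cL\phi,\psi\rangle$ are extended to $H^1$ by integrating by parts.

By (A), there is $\delta_0>0$ such that for $\re\lambda>-\delta_0$ the eigenvalues of the principal square roots
\[
S_\pm(\lambda)=(\lambda+c^2/4-B_\pm)^{1/2}
\]
have real part greater than $|c|/2$. The equation $\cL\phi=\lambda\phi$ therefore has exponential dichotomies on both half-lines, with rates greater than $|c|/2$. We use the following standard consequences; see \cite{AGJ,Henry,San}.
\begin{enumerate}[label=(F\arabic*)]
\item In $\re\lambda>-\delta_0$, the spectra of $L$ and $\cL$ consist of isolated eigenvalues of finite multiplicity, and multiplication by $e^{cz/2}$ identifies their generalized eigenspaces.
\item For real $\lambda>-\delta_0$, let $E^u(\lambda,z),E^s(\lambda,z)\subset\bbR^{2n}$ consist of the data $(\phi(z),\phi'(z))$ of the solutions of $\cL\phi=\lambda\phi$ that decay at $-\infty$ and at $+\infty$ respectively. These spaces have dimension $n$ and are continuous in $(\lambda,z)$. They extend continuously to $E^u(\lambda,-\infty)=\operatorname{graph}S_-(\lambda)$ and $E^s(\lambda,+\infty)=\operatorname{graph}(-S_+(\lambda))$. The decay is exponential, locally uniformly in $\lambda$.
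\item As $\lambda\to+\infty$, $E^u$ and $E^s$ are the graphs of $\sqrt\lambda\,(I+o(1))$ and $-\sqrt\lambda\,(I+o(1))$, uniformly in $z$.
\end{enumerate}
Eigenvalues of $\cL$ satisfy $\re\lambda\leq\sup\|B\|$ and $|\im\lambda|\leq\sup\|B\|$, so only finitely many have $\re\lambda\geq0$. Let $X_\lambda$ be the generalized eigenspace at $\lambda$, and let $X=\bigoplus_{\re\lambda\geq0}X_\lambda$.

The \emph{Krein form} is $[\phi,\psi]=\langle Q\phi,\psi\rangle$. Its value on the translational eigenfunction $e^{cz/2}\vp'$ is denoted by $M$, in agreement with (\ref{parity}). The inertia of a Hermitian form is the pair $(n_+,n_-)$ of its positive and negative indices.

Since $\cL^*=Q\cL Q$, the Riesz projections satisfy $\Pi_\lambda^*=Q\Pi_{\bar\lambda}Q$. Hence $[X_\lambda,X_\mu]=0$ unless $\mu=\bar\lambda$, and the Krein form is nondegenerate on $X_\lambda+X_{\bar\lambda}$. For nonreal $\lambda$ it vanishes on $X_\lambda$, so its inertia on $X_\lambda\oplus X_{\bar\lambda}$ is $(\dim X_\lambda,\dim X_\lambda)$. For real $\lambda$ we use the canonical form of \cite[\S\S5.1, 6.1]{GLR}: $X_\lambda$ has a basis of real Jordan chains $x^j_0,\dots,x^j_{l_j-1}$ with
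\begin{equation}\label{chains}
(\cL-\lambda)x^j_i=x^j_{i-1}\quad(x^j_{-1}=0),\qquad
[x^j_i,x^{j'}_{i'}]=\begin{cases}\epsilon_j&\text{if }j=j',\ i+i'=l_j-1,\\0&\text{otherwise.}\end{cases}
\end{equation}
Here $\epsilon_j=\pm1$, and the pairs $(l_j,\epsilon_j)$ are unique up to order. The signature $n_+-n_-$ on $X_\lambda$ is the sum of the $\epsilon_j$ over the chains of odd length. A simple real eigenvalue is of \emph{positive} or \emph{negative type} according to the sign of its chain.

\begin{define}
The \textbf{Krein counts} of $\vp$ are the following integers. The pair $(k_+,k_-)$ is the inertia of the Krein form on $\bigoplus_{\lambda>0}X_\lambda$. The number of eigenvalues with $\re\lambda\geq0$ and $\im\lambda>0$, with multiplicity, is $k_c$. The number of chains at $\lambda=0$ with $\epsilon_j=-1$ is $\nu$.
\end{define}

Thus $N=k_++k_-+2k_c$ is the number of nonzero eigenvalues in the closed right half-plane. We call $\vp$ \emph{spectrally stable} if $N=0$ and zero is a simple eigenvalue. This implies asymptotic stability up to translation \cite{Henry}. By (\ref{chains}), $M<0$ always implies $\nu\geq1$. Also, zero is simple if and only if the kernel is one-dimensional and $M\neq0$, which is the case of a transversely constructed wave.

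\section{The Maslov Index and the Index Formula}
On $\bbR^{2n}$ we use the symplectic form $\omega((x,x'),(y,y'))=Qx\cdot y'-Qx'\cdot y$. Because $QB$ is symmetric, a real solution of $\cL\phi=\lambda\phi$ and any real $\psi\in H^2_{\mathrm{loc}}$ satisfy
\begin{equation}\label{green}
\frac{d}{dz}\,\omega\big((\phi,\phi'),(\psi,\psi')\big)=Q\phi\cdot(\cL-\lambda)\psi .
\end{equation}
In particular, $E^u$ and $E^s$ are Lagrangian. For (\ref{AI}), they are the images of the bundles of \cite{CJ} under a fixed symplectic map.

For continuous paths $\Lambda_1,\Lambda_2$ of Lagrangian subspaces on $[t_0,t_1]$, let $\mu_{RS}$ be the index of Robbin and Salamon \cite{RS}, and set
\[
\Mas(\Lambda_1,\Lambda_2)=\mu_{RS}(\Lambda_1,\Lambda_2)+\tfrac12\dim(\Lambda_1\cap\Lambda_2)\Big|_{t_0}^{t_1}.
\]
This index is additive under concatenation and invariant under homotopies with fixed endpoints. When crossings are regular, it counts the signature of the crossing form at interior points, $-n_-$ at $t_0$, and $n_+$ at $t_1$. That is the convention of \cite{CJ}.

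We will compute it locally. Suppose that a Lagrangian subspace $W$ is transverse to $\Lambda_1(t)$ and $\Lambda_2(t)$ for all $t$, and let $\pi_i$ be the projection onto $\Lambda_i(t)$ along $W$. Then
\[
\Gamma_t(\xi,\eta)=\omega(\xi,\pi_1\eta-\pi_2\eta)
\]
is a symmetric form on $\bbR^{2n}/W$, whose kernel is the isomorphic image of $\Lambda_1\cap\Lambda_2$. The localization and naturality properties \cite[Theorems 2.3 and 3.1]{RS} give
\begin{equation}\label{local}
\Mas(\Lambda_1,\Lambda_2)=n_-(\Gamma_{t_0})-n_-(\Gamma_{t_1}).
\end{equation}
If $\Lambda_i=\operatorname{graph}R_i$ and $W=0\oplus\bbR^n$, the matrix of $\Gamma$ is $Q(R_1-R_2)$.

By (F2) and (F3), if $\tau$ is large then $E^s(\lambda,\tau)$ is the graph of a matrix $R(\lambda)$ for all $\lambda\geq0$.

\begin{define}
For such $\tau$, the \textbf{Maslov index} of $\vp$ is
\begin{equation}\label{Maslov def}
\Maslov=\Mas\big(E^u(0,\cdot)|_{[-\infty,\tau]},E^s(0,\tau)\big)+n_2-n_-\big(Q(S_-(0)-R(0))\big).
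\end{equation}
\end{define}

For a pulse, the last two terms cancel. Indeed, $R(0)\to-S_-(0)$ as $\tau\to\infty$, and $QS_-(0)$ has the inertia of $Q$ because $Q(S_-(0)+t)$ is symmetric and invertible for all $t\geq0$. So (\ref{Maslov def}) is then the index of \cite{CJ,Corn}, whose reference plane comes from \cite{CH07}. For fronts a boundary term is needed, as Xing \cite{Xing} observed. Independence of $\tau$ is a consequence of the following theorem.

\begin{theorem}\label{index thm}
Every wave satisfies $\Maslov=\nu+k_--k_+$. Consequently,
\begin{equation}\label{N formula}
N=|\Maslov-\nu|+2\big(k_c+\min(k_+,k_-)\big).
\end{equation}
\end{theorem}

The main step is to find the contribution of a possibly degenerate crossing in $\lambda$. Relations between Jordan chains and the signs of eigenvalue branches are familiar for self-adjoint pencils \cite{GLR,KM}, and degenerate crossings are treated by partial signatures in \cite{GPP}. In our setting the relation follows directly from (\ref{green}).

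\begin{lemma}\label{jump}
Let $\lambda_0\geq0$ be an eigenvalue with chains (\ref{chains}). Choose $W$ transverse to $E^u(\lambda_0,\tau)$ and $E^s(\lambda_0,\tau)$, and let $\Gamma_\lambda$ be the form of the pair $(E^u(\lambda,\tau),E^s(\lambda,\tau))$. For small $t\neq0$,
\[
n_-(\Gamma_{\lambda_0+t})=n_-(\Gamma_{\lambda_0})+\#\{j:\epsilon_jt^{l_j}<0\}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=\lambda_0+t$ and $\gamma x=(x(\tau),x'(\tau))$. For $\eta\in\bbR^{2n}$, let $y_\eta^\lambda\in L^2$ be the solution of $\cL y=\lambda y$ with data $\pi_1\eta$ on $z<\tau$, and the solution with data $\pi_2\eta$ on $z>\tau$. By (F2) it depends continuously on $(\lambda,\eta)$. Integrating (\ref{green}) over the two half-lines gives
\begin{equation}\label{Gamma id}
\Gamma_\lambda(\gamma x,\eta)=[(\lambda-\cL)x,y^\lambda_\eta]\qquad\text{for real }x\in H^2.
\end{equation}
Let $x^j(t)=\sum_it^ix^j_i$ and $\xi_j(t)=\gamma x^j(t)$. Then $(\lambda-\cL)x^j(t)=t^{l_j}x^j_{l_j-1}$. The vectors $\xi_j(0)$ form a basis of $E^u\cap E^s$ at $\lambda_0$, so $y^\lambda_{\xi_j(t)}\to x^j_0$ as $t\to0$. Hence (\ref{chains}) and (\ref{Gamma id}) give
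\begin{equation}\label{orders}
\Gamma_\lambda(\xi_j(t),\xi_{j'}(t))=t^{l_j}\big(\epsilon_j\delta_{jj'}+o(1)\big),\qquad \Gamma_\lambda(\xi_j(t),\eta)=O(|t|^{l_j})
\end{equation}
for fixed $\eta$.

Complete the $\xi_j(0)$ to a basis of $\bbR^{2n}/W$ by fixed vectors $\eta_i$. The matrix $\Gamma'$ of $\Gamma_{\lambda_0}$ on the $\eta_i$ is nonsingular, and $n_-(\Gamma')=n_-(\Gamma_{\lambda_0})$. Now write $\Gamma_\lambda$ in the basis $\{|t|^{-l_j/2}\xi_j(t),\eta_i\}$. By symmetry, we may always apply the first relation of (\ref{orders}) with $l_j\geq l_{j'}$. The resulting matrix is
\[
\diag\big(\epsilon_j(\sign t)^{l_j}\big)\oplus\Gamma'+o(1),
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index thm}]
We use the ``Maslov box'' of \cite{HLS,Corn}. The pair $(E^u(\lambda,z),E^s(\lambda,\tau))$ is continuous on $[0,\lambda_*]\times[-\infty,\tau]$, where $\lambda_*$ is large. By (F3), there are no intersections on the side $\lambda=\lambda_*$, and $Q(S_-(\lambda_*)-R(\lambda_*))$ has $n_2$ negative eigenvalues. By (\ref{local}), the index along the side $z=-\infty$ is therefore $n_-(Q(S_-(0)-R(0)))-n_2$. Homotopy invariance now gives
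\[
\Maslov=-\Mas\big(E^u(\cdot,\tau),E^s(\cdot,\tau)\big)\big|_{[0,\lambda_*]}.
\]
The last pair intersects only at eigenvalues. By (\ref{local}) and Lemma \ref{jump}, a short interval $[0,t]$ contributes $-\nu$ to its index. A short interval around an eigenvalue $\lambda_0>0$ contributes $\sum_{l_j\text{ odd}}\epsilon_j$, which is the signature of the Krein form on $X_{\lambda_0}$. The total is $-\nu+k_+-k_-$, as required. Formula (\ref{N formula}) follows from $k_++k_-=|k_+-k_-|+2\min(k_+,k_-)$.
\end{proof}

The real zeros of the Evans function are the real eigenvalues, with their multiplicities \cite{AGJ}. If $D>0$ for large $\lambda$, its sign just to the right of the origin is therefore $(-1)^{k_++k_-}$. This extends (\ref{parity}) to zeros of any order.

\begin{cor}
For every wave, the first nonvanishing derivative of $D$ at $\lambda=0$ has the sign $(-1)^{\Maslov+\nu}$.
\end{cor}

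\section{A Trace Inequality and Exact Counts}
Formula (\ref{N formula}) resembles the Hamiltonian-Krein index theorem \cite{KKS}. There, however, a finite Morse index bounds every term in the count. No such bound is built into (\ref{N formula}), and in this section we supply one. Define
\[
a_j=\sup_{\substack{Y\subset H^1\\ \dim Y=j}}\ \min_{\substack{\phi\in Y\\ \|\phi\|=1}}\langle L_1\phi,\phi\rangle,
\]
and define $d_j$ in the same way from $L_2$. Each sequence lists the eigenvalues above the essential spectrum in decreasing order, and repeats the top of the essential spectrum if these run out.

\begin{theorem}\label{trace thm}
Let $(r,s)$ be the inertia of the Krein form on $X$. Then
\begin{equation}\label{trace}
0\leq\tr(\cL|_X)\leq\sum_{j=1}^ra_j+\sum_{j=1}^sd_j .
\end{equation}
\end{theorem}

We prove this first for matrices. The facts about the Krein form recorded in \S2 hold for them as well.

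\begin{lemma}\label{matrix lemma}
Let
\[
\sL=\begin{pmatrix}\sL_1&-\mathsf C\\ \mathsf C^*&\sL_2\end{pmatrix}
\]
act on $\bbC^{N_1}\oplus\bbC^{N_2}$, with Krein form $[x,x]=|x_1|^2-|x_2|^2$. Let $\sL_1,\sL_2$ be Hermitian, with eigenvalues $\mathsf a_j,\mathsf d_j$ in decreasing order. For $\mu\in\bbR$, let $Z$ be the spectral subspace of $\sL$ for $\re\lambda\geq\mu$, and let $(r,s)$ be its inertia. Then $\tr(\sL|_Z)\leq\sum_{j\leq r}\mathsf a_j+\sum_{j\leq s}\mathsf d_j$.
\end{lemma}

\begin{proof}
\emph{Reductions.} Lower $\mu$ slightly, without changing $Z$, so that no eigenvalue has real part $\mu$. Under small perturbations of $\sL$, the inertia $(r,s)$ is then constant and both sides are continuous. The discriminant is a nonzero polynomial on the real vector space of matrices of this form. We may therefore assume that all eigenvalues are simple.

We use induction on $\dim Z$, the case $Z=0$ being trivial. Let $\mu'$ be the least real part of an eigenvalue of $\sL|_Z$. Let $Z'$ be the spectral subspace for $\re\lambda>\mu'$, with inertia $(r',s')$. Then $r'\leq r$, $s'\leq s$, and
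\[
\tr(\sL|_Z)=\tr(\sL|_{Z'})+\mu'(r-r'+s-s').
\]
If $\mathsf a_1,\dots,\mathsf a_r,\mathsf d_1,\dots,\mathsf d_s$ are all at least $\mu'$, the claim follows from the claim for $Z'$. Otherwise, since the statement is symmetric in the two blocks, we may assume that $s\geq1$ and $\mathsf d_s<\mu'$. We then move $\mu$, without changing $Z$, so that $\mathsf d_s<\mu<\mu'$.

\emph{A compression.} Let $\sL|_Z$ have $i_+$ real eigenvalues of positive type, $i_-$ real eigenvalues $\lambda_1^->\lambda_2^->\cdots$ of negative type, and $i_c$ nonreal pairs. Thus $r=i_++i_c$ and $s=i_-+i_c$. Let $Z_+\subset Z$ be spanned by the eigenvectors of positive type and those with $\im\lambda>0$. The Krein form is nonnegative on $Z_+$, so $Z_+$ projects isomorphically onto an $r$-dimensional subspace $Y\subset\bbC^{N_1}$.

Let $\hat\sL$ be the orthogonal compression of $\sL$ to $\hat Z=Y\oplus\bbC^{N_2}$. It has the same block form, and it agrees with $\sL$ on $Z_+\subset\hat Z$. Its nonreal spectral subspace has inertia $(i,i)$ with $i\geq i_c$, and is Krein-orthogonal to the $i_+$ eigenvectors of positive type. Since $\hat Z$ has inertia $(r,N_2)$, we must have $i=i_c$. Moreover, the Krein-orthogonal complement in $\hat Z$ of all these vectors is negative definite and invariant. On it, $\hat\sL$ has a Krein-orthogonal eigenbasis with real eigenvalues $\theta_1\geq\dots\geq\theta_{N_2-i_c}$.

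\emph{Two comparisons.} Consider the Hermitian form $\beta_t=[(t-\sL)\,\cdot,\cdot]$. On $\hat Z$ it equals $[(t-\hat\sL)\,\cdot,\cdot]$. On the nonreal spectral subspace of either matrix it is nondegenerate for all real $t$, so it has the inertia of the Krein form there. Let $t$ avoid the eigenvalues of both matrices. If $t>\mu$, and $\sL$ has $i_+(t)$ eigenvalues of positive type above $t$, then
\[
n_-(\beta_t)=N_2+i_+(t)-\#\{j:\lambda_j^->t\},\qquad
n_-(\beta_t|_{\hat Z})=N_2+i_+(t)-\#\{j:\theta_j>t\}.
\]
Restriction cannot increase $n_-$. Hence
\begin{equation}\label{comp1}
\theta_j\geq\lambda_j^-\qquad(1\leq j\leq i_-).
\end{equation}
If $t<\mu$, then $n_+(\beta_t|_{\hat Z})=i_c+\#\{j:\theta_j>t\}$. On $0\oplus\bbC^{N_2}$ the form $\beta_t$ has matrix $\sL_2-t$, so this number is at least $\#\{j:\mathsf d_j>t\}$. For $j>s$ we have $\mathsf d_j<\mu$, and letting $t$ increase to $\mathsf d_j$ gives
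\begin{equation}\label{comp2}
\theta_{j-i_c}\geq\mathsf d_j\qquad(s<j\leq N_2).
\end{equation}
Each $\theta_j$ occurs exactly once in (\ref{comp1}) and (\ref{comp2}). Therefore
\[
\tr(\sL|_Z)+\sum_{j>s}\mathsf d_j\leq\tr\hat\sL\leq\sum_{j\leq r}\mathsf a_j+\sum_{j=1}^{N_2}\mathsf d_j,
\]
where the last step is Cauchy interlacing for the compression of $\sL_1$ to $Y$.
\end{proof}

To pass to $\cL$, we need a finite-dimensional compression that creates no unstable spectrum.

\begin{lemma}\label{model lemma}
There is a finite-dimensional space $V\subset H^1(\bbR,\bbC)$ with $X\subset V^n$ for which the following holds. The operator $\sL$ on $V^n$ defined by $\langle\sL\phi,\psi\rangle=\langle\cL\phi,\psi\rangle$ agrees with $\cL$ on $X$, and $X$ is its spectral subspace for $\re\lambda\geq0$.
\end{lemma}

\begin{proof}
Let $V_0$ be the span of all components of elements of $X$. For a closed subspace $V$ of $H^1$ containing $V_0$, call $(\lambda,\phi)\in\bbC\times V^n$ \emph{spurious} if
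\[
\re\lambda\geq0,\quad\|\phi\|=1,\quad[\phi,X]=0,\quad\langle\cL\phi,\psi\rangle=\lambda\langle\phi,\psi\rangle\ \text{ for all }\psi\in V^n.
\]
Taking $\psi=\phi$ bounds $|\lambda|$ and $\|\phi\|_{H^1}$ independently of $V$. If $V$ is finite-dimensional, then $\sL=\cL$ on $X$, and the Krein-orthogonal complement of $X$ in $V^n$ is an invariant complement. It thus suffices to find such a $V$ with no spurious pair.

For $k\geq1$, let $V_k$ consist of the $H^1$ functions that agree with an element of $V_0$ on $(-\infty,-k]$ and with a possibly different element on $[k,\infty)$. Suppose that each $V_k$ has a spurious pair $(\lambda_k,\phi_k)$. Along a subsequence, $\lambda_k\to\lambda$ and $\phi_k\rightharpoonup\phi$ in $H^1$. Then $\cL\phi=\lambda\phi$, so $\phi\in X$. Since also $[\phi,X]=0$, we get $\phi=0$. Hence $\phi_k\to0$ in $L^2_{\mathrm{loc}}$.

By (A), there are positive definite matrices $G_\pm$ with $G_\pm B_\pm+B_\pm^TG_\pm=-2I$. Let $G(z)$ be smooth, positive definite, and equal to $G_\pm$ for $\pm z\geq1$. Then $G\phi_k\in V_k^n$, and
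\[
0\leq\re\lambda_k\,\langle\phi_k,G\phi_k\rangle=\re\langle\cL\phi_k,G\phi_k\rangle
\leq-\re\langle\phi_k',G'\phi_k\rangle+\re\langle GB\phi_k,\phi_k\rangle\longrightarrow-1.
\]
This contradiction shows that some $V_k$ has no spurious pair.

Fix this $k$, and take increasing finite-dimensional subspaces of $V_k$ that contain $V_0$ and have dense union. The embedding $V_k\subset L^2$ is compact. If all of these subspaces had spurious pairs, a subsequence would converge, weakly in $H^1$ and strongly in $L^2$, to a spurious pair for $V_k$. So one of them has none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace thm}]
The eigenvalues of $\cL|_X$ have nonnegative real part and are symmetric about the real axis, which gives the first inequality. For the second, apply Lemma \ref{matrix lemma} with $\mu=0$ to the operator of Lemma \ref{model lemma}. The max-min principle gives $\mathsf a_j\leq a_j$ and $\mathsf d_j\leq d_j$.
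\end{proof}

\begin{cor}\label{bounds}
If zero is a simple eigenvalue, then
\[
|\Maslov-\nu|\leq N\leq\max\Big\{r+s-1:\ r-s=1-\nu-\Maslov,\ \sum_{j\leq r}a_j+\sum_{j\leq s}d_j\geq0\Big\},
\]
where $r,s$ range over the nonnegative integers. For a pulse of (\ref{AI}), the maximum is finite.
\end{cor}

\begin{proof}
The inertia on $X$ is $(k_++k_c+1-\nu,\ k_-+k_c+\nu)$, so the bounds follow from Theorems \ref{index thm} and \ref{trace thm}. For a pulse of (\ref{AI}), the sequences $a_j$ and $d_j$ converge, and the sum of their limits is $\tr B_+-c^2/2$. This is negative by (A).
\end{proof}

We now turn to exact counts. For a self-adjoint Schr\"odinger operator $H$, we write $H<0$ if $\langle H\psi,\psi\rangle<0$ for all nonzero $\psi\in H^1$. The hypothesis $L_2<0$ says that the inhibitors are stable when the activators are frozen. For (\ref{AI}) it holds whenever $g'(\hat v)\leq c^2/4$.

\begin{theorem}\label{exact thm}
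Suppose that $L_2<0$, and put $m=-\Maslov$. Then $m\geq0$ and
\begin{equation}\label{additive}
N=m+\nu+2(k_-+k_c).
\end{equation}
Suppose in addition that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $L_2+b<0$;
\item $L_2+a_1<0$;
\item zero is simple, $M>0$, and $a_1+\dots+a_{m+2}+d_1<0$.
\end{enumerate}
Then all eigenvalues with $\re\lambda\geq0$ are real and semisimple, $M>0$, and $N=|\Maslov|$.
\end{theorem}

According to (\ref{additive}), the two sources of instability in (\ref{parity}) add up. For example, if $\Maslov=-1$ and $M<0$, then (\ref{parity}) is inconclusive, whereas $k_+\geq2$. Conditions (a) and (b) rest on known enclosures for the nonreal spectrum of block operators, see \cite{LS}; the use of a condition like (a) for waves goes back to \cite{CH14}. Condition (c) is of a different kind, since it uses the value of the Maslov index to exclude nonreal eigenvalues.

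\begin{proof}
Take $\sL$ from Lemma \ref{model lemma}, let $N_2=n_2\dim V$, and let $\beta_t=[(t-\sL)\,\cdot,\cdot]$. We compare $\beta_0$ with the Krein form, which has $n_-=N_2$, on three mutually orthogonal pieces.

On $\bigoplus_{\lambda>0}X_\lambda$, the form $\beta_t$ is nondegenerate for $t\leq0$. Letting $t\to-\infty$ shows that $\beta_0$ has $k_+$ negative directions there, in place of $k_-$. On the Krein-orthogonal complement of $\bigoplus_{\lambda\geq0}X_\lambda$, letting $t\to+\infty$ shows that the two forms have the same inertia. On a chain of length $l$ and sign $\epsilon$ in $X_0$, the Krein form has matrix $\epsilon J_l$, where $J_l$ has ones on the antidiagonal and zeros elsewhere, and $\beta_0$ has matrix $0\oplus(-\epsilon J_{l-1})$. So $n_-$ is unchanged if $\epsilon=1$ and drops by one if $\epsilon=-1$. In total,
\[
n_-(\beta_0)=N_2+k_+-k_--\nu=N_2+m.
\]
Since $L_2<0$, the form $\beta_0$ is negative definite on $0\oplus V^{n_2}$. Hence $m\geq0$, and (\ref{additive}) follows from Theorem \ref{index thm}.

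The remaining claims follow once we know that $s=0$, that is, that the Krein form is positive definite on $X$. Suppose that $s\geq1$. By \S2, there is then an eigenfunction $\phi=(\phi_1,\phi_2)$ with $\re\lambda\geq0$ and $[\phi,\phi]\leq0$. Thus $\|\phi_1\|\leq\|\phi_2\|$ and $\phi_2\neq0$. From (\ref{L}),
\begin{align*}
\re\lambda\,\|\phi_2\|^2&=\langle L_2\phi_2,\phi_2\rangle+\re\langle C^T\phi_1,\phi_2\rangle\leq\langle(L_2+b)\phi_2,\phi_2\rangle,\\
\re\lambda\,\|\phi\|^2&=\langle L_1\phi_1,\phi_1\rangle+\langle L_2\phi_2,\phi_2\rangle\leq\langle(L_2+\max(a_1,0))\phi_2,\phi_2\rangle .
\end{align*}
These contradict (a) and (b) respectively. In case (c) we have $r=m+1+s$, and (\ref{trace}) gives
\[
0\leq(a_1+\dots+a_{m+2}+d_1)+\sum_{j=2}^s(a_{m+1+j}+d_j).
\]
The first term is negative. Since $d_1\leq0$, this forces $a_{m+2}+d_1<0$, for otherwise $a_1\geq\dots\geq a_{m+2}\geq-d_1\geq0$. All remaining terms are then negative too, a contradiction.
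\end{proof}

\section{Waves with Prescribed Spectrum}
We now show that the last term of (\ref{N formula}) is unrestricted in general, and that the constants in (a) and (b) are optimal.

\begin{theorem}\label{real thm}
Fix $c\in\bbR$ and $\sigma,\alpha>0$, and let $b=\sqrt{\sigma\alpha}$. In each of the following cases there are smooth $f,g$ and a front of (\ref{AI}) of speed $c$ with the stated properties. The front satisfies (A), its components are strictly monotone, and its only eigenvalue on the imaginary axis is a simple eigenvalue at zero.
\begin{enumerate}
\item The counts $k_+,k_-,k_c\geq0$ and $\nu\in\{0,1\}$ take any prescribed values.
\item For given numbers $a_*$ and $d_*<0$ with $d_*+b>0$ and $d_*+a_*>0$, one has $a_1<a_*$, $d_1<d_*$, $\Maslov=0$, $M>0$, and $k_c=1$.
\end{enumerate}
\end{theorem}

A monotone profile determines $f$ and $g$, so we are free to choose the profile. We take one with $J$ sharp layers, for which $\cL$ reduces to a matrix. The reduction is of the type that turns a diffusion with deep wells into a finite Markov chain; compare \cite{PSV}.

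Let $p_j,q_j$ $(1\leq j\leq J)$ and $\kappa_j,\kappa_j'$ $(1\leq j<J)$ be positive numbers. Define symmetric $J\times J$ matrices by
\begin{equation}\label{chain matrices}
\begin{aligned}
\langle\sL_1\xi,\xi\rangle&=-\sum_{j<J}\kappa_j\Big|\frac{\xi_{j+1}}{p_{j+1}}-\frac{\xi_j}{p_j}\Big|^2+b\sum_j\frac{q_j}{p_j}|\xi_j|^2,\\
\langle\sL_2\xi,\xi\rangle&=-\sum_{j<J}\kappa'_j\Big|\frac{\xi_{j+1}}{q_{j+1}}-\frac{\xi_j}{q_j}\Big|^2-b\sum_j\frac{p_j}{q_j}|\xi_j|^2 .
\end{aligned}
\end{equation}
Form $\sL$ as in Lemma \ref{matrix lemma} with $\mathsf C=bI$. The vector $((p_j),(q_j))$ lies in its kernel.

\begin{lemma}\label{limit lemma}
Suppose that the eigenvalues of $\sL$ with $\re\lambda\geq0$ are simple, and that zero is the only one on the imaginary axis. Then for small $\delta>0$ there are smooth $f,g$ and a strictly monotone front of speed $c$, satisfying (A), for which $\cL$ has these two properties and the same Krein counts as $\sL$. As $\delta\to0$, $a_1$ and $d_1$ tend to the largest eigenvalues of $\sL_1$ and $\sL_2$.
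\end{lemma}

\begin{proof}
\emph{The front.} Let $I_j=(2j-1,2j)$, with midpoint $y_j$. Choose a smooth function $\mathfrak p>0$ that equals $p_j$ on $I_j$, is constant on $(-\infty,2]$ and on $[2J-1,\infty)$, and satisfies $\int_{2j}^{2j+1}\mathfrak p^{-2}=1/\kappa_j$ for $j<J$. Choose $\mathfrak q$ likewise from $q_j,\kappa_j'$. Let $w_0>0$ be smooth, equal to $1$ on $[0,2J+1]$ and to $e^{-|y|}$ for large $|y|$. Let $\chi_\delta:\bbR\to[0,1]$ be smooth, even, nonincreasing in $|y|$, and supported in $(-\frac12,\frac12)$, with $\chi_\delta\to1$ pointwise on that interval. Put
\[
w(y)=\delta w_0(y)+\sum_j\chi_\delta(y-y_j),\qquad P_1=\mathfrak pw,\qquad P_2=\mathfrak qw,
\]
and, for $1/\delta>|c|/2$,
\[
\hat u(z)=\sqrt\sigma\int_{-\infty}^ze^{-ct/2}P_1(t/\delta)\,dt,\qquad
\hat v(z)=\sqrt\alpha\int_{-\infty}^ze^{-ct/2}P_2(t/\delta)\,dt .
\]
Define $f$ and $g$ on the ranges of these bounded, increasing functions by
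\[
f(\hat u)=\sigma\hat v-\hat u''-c\hat u',\qquad g(\hat v)=-\alpha\hat u-\hat v''-c\hat v'.
\]
Near either end, $\hat u$ and $\hat v$ differ from their limits by multiples of the same exponential. So $f$ and $g$ are affine there, and they extend smoothly to $\bbR$.

The translational eigenfunction is $(P_1,P_2)$, and this determines $L_1$ and $L_2$. In the variable $y=z/\delta$,
\[
\cL=\diag(H_1,H_2)+K,\qquad H_i=\delta^{-2}\Big(\p_y^2-\frac{P_i''}{P_i}\Big),\qquad
K=b\begin{pmatrix}\mathfrak q/\mathfrak p&-1\\1&-\mathfrak p/\mathfrak q\end{pmatrix}.
\]
The matrix $K(y)$ is bounded and independent of $\delta$. Since $B_\pm=(c^2/4-\delta^{-2})I+K(\pm\infty)$, condition (A) holds for small $\delta$.

\emph{Convergence of the forms.} We work in $L^2(dy)$. For $\phi=P_1x\in H^1$,
\[
\cE_\delta(\phi):=-\langle H_1\phi,\phi\rangle=\delta^{-2}\int P_1^2|x'|^2\,dy.
\]
Let $\cE_0(\xi)=\sum_j\kappa_j|\xi_{j+1}/p_{j+1}-\xi_j/p_j|^2=-\langle\mathsf H_1\xi,\xi\rangle$, and let $\iota\xi=\sum_j\xi_j1_{I_j}$, an isometry from $\bbC^J$ into $L^2$. We claim the following as $\delta\to0$.
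\begin{enumerate}[label=(\roman*)]
\item If $\|\phi_\delta\|^2+\cE_\delta(\phi_\delta)$ is bounded, then a subsequence converges in $L^2$ to some $\iota\xi$, with $\liminf\cE_\delta(\phi_\delta)\geq\cE_0(\xi)$.
\item For each $\xi$ there are $\phi_\delta\to\iota\xi$ with $\cE_\delta(\phi_\delta)=\cE_0(\xi)$.
\end{enumerate}
For (ii), take $x$ continuous, equal to $\xi_j/p_j$ on $I_j$ and constant on the two tails, with $x'$ proportional to $\mathfrak p^{-2}$ on each gap $[2j,2j+1]$. On the gaps $w=\delta$, which gives the stated value of $\cE_\delta$.

For (i), let $\Omega_j$ be the set of points whose nearest midpoint is $y_j$. If $y\in\Omega_j$ and $y'$ lies between $y_j$ and $y$, then $w(y)\leq C_0e^{-|y-y'|}w(y')$ with $C_0$ independent of $\delta$, because this holds for each summand of $w$. Write $\phi_\delta=P_1x$ and $x(y)-x(y_j)=\int_{y_j}^yx'$. Young's inequality gives
\[
\Big\|\phi_\delta-\sum_jx(y_j)P_11_{\Omega_j}\Big\|=O(\|P_1x'\|)=O(\delta).
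\]
Also $P_11_{\Omega_j}\to p_j1_{I_j}$ in $L^2$. So the numbers $x(y_j)$ are bounded, and along a subsequence $\phi_\delta\to\iota\xi$. Since $w\geq\delta$ on $[1,2J]$, the functions $x$ are bounded in $H^1(1,2J)$, and we may assume that they converge uniformly there. The limit equals $\xi_j/p_j$ on $I_j$. The Cauchy-Schwarz inequality on the gaps now gives
\[
\cE_\delta(\phi_\delta)\geq\sum_j\kappa_j|x(2j+1)-x(2j)|^2\longrightarrow\cE_0(\xi).
\]

\emph{Convergence of the spectrum.} Fix $\zeta>\sup\|K\|$, and let $\psi_\delta\rightharpoonup\psi$ in $L^2$. The function $(\zeta-H_1)^{-1}\psi_\delta$ minimizes $\zeta\|\phi\|^2+\cE_\delta(\phi)-2\re\langle\psi_\delta,\phi\rangle$. By (i) and (ii), it converges strongly to the minimizer $\iota(\zeta-\mathsf H_1)^{-1}\iota^*\psi$ of the limiting problem. As this holds for every weakly convergent sequence, the resolvents converge in norm. The same is true for $H_2$, and a Neumann series gives
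\[
(\zeta-\cL)^{-1}\to\iota(\zeta-\sL)^{-1}\iota^*,\qquad(\zeta-L_i)^{-1}\to\iota(\zeta-\sL_i)^{-1}\iota^*
\]
in norm, with $\iota$ acting componentwise. The second limit gives the claim about $a_1$ and $d_1$.

The eigenvalues of $\cL$ in the closed right half-plane satisfy $|\lambda|\leq2\sup\|K\|$. By the first limit, for small $\delta$ each of them is close to an eigenvalue of $\sL$ with $\re\lambda\geq0$. Near each such eigenvalue of $\sL$ there is exactly one eigenvalue of $\cL$; it is simple, and its Riesz projection converges. Real eigenvalues stay real, by conjugation symmetry, and keep their type. The eigenvalue near zero is the translational one, so it equals zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real thm}]
In (\ref{chain matrices}), take $p_j=t^j$, $q_j=\rho_jt^j$, $\kappa_j=\theta_jp_j^2$ and $\kappa_j'=\theta_j'q_j^2$, with positive $\rho_j,\theta_j,\theta_j'$. As $t\to\infty$, the matrix $\sL$ tends to the direct sum over $j$ of the blocks
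\[
\begin{pmatrix}a&-b\\ b&d\end{pmatrix},\qquad (a,d)=(b\rho_j-\theta_j,\ -b/\rho_j-\theta_j'),
\]
where $\theta_J=\theta_J'=0$. For $j<J$, any pair $(a,d)$ with $d<0$ can be obtained by taking $\rho_j$ large. If $|a-d|<2b$, the block has nonreal eigenvalues with real part $(a+d)/2$. If $a-d>2b$, its eigenvalues are real, the larger of positive type and the smaller of negative type. We use the following blocks.
\begin{center}
\begin{tabular}{ll}
$(a,d)/b$&eigenvalues with $\re\lambda\geq0$\\ \hline
$(2,-2)$&one positive, of positive type\\
$(3,-1/4)$&two positive, of opposite types\\
$(1,-1/2)$&a nonreal pair with positive real part\\
$(1/2,-2)$, for $j=J$&zero, of positive type\\
$(2,-1/2)$, for $j=J$&zero, of negative type, and one positive, of positive type
\end{tabular}
\end{center}

For (1), suppose first that $k_+-k_-\geq\nu$. Take $k_+-k_--\nu$, $k_-$ and $k_c$ blocks of the first three kinds, perturbed slightly so that their eigenvalues are distinct. For $j=J$, take the fourth kind if $\nu=0$ and the fifth if $\nu=1$. Zero is an eigenvalue of $\sL$ for every $t$. So for large $t$, $\sL$ has the prescribed counts and Lemma \ref{limit lemma} applies.

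The substitution
\begin{equation}\label{swap}
(u,v)\mapsto(v,-u)
\end{equation}
preserves the class (\ref{AI}), interchanges $\sigma$ and $\alpha$, and reverses the sign of the Krein form. It sends $(k_+,k_-,\nu)$ to $(k_-,k_+,1-\nu)$, and so reduces the case $k_+-k_-<\nu$ to the previous one.

For (2), take $J=2$. In the first block, let $d$ be slightly less than $d_*$ and let $a$ be slightly greater than $-d$. Then $a<a_*$, $a+d>0$ and $0<a-d<2b$. Choose $\rho_2<1$ so small that $b\rho_2<a_*$ and $-b/\rho_2<d_*$. The resulting front has $k_\pm=\nu=0$ and $k_c=1$, and $\Maslov=0$ by Theorem \ref{index thm}.
\end{proof}

\begin{rem}
Within the class (\ref{SG}), the counts in (1) are also attained by traveling pulses. Start from a spectrally stable FitzHugh-Nagumo pulse $\vp$ \cite{CJ18}, and use (\ref{swap}) to fix $\nu$. Put $\theta(U)=t|U|^2-1$, with $t$ chosen so that the largest eigenvalue of $H=\p_z^2-c^2/4+\theta(\vp)$ is zero. From $1\times1$ and $2\times2$ blocks, build a signature matrix $Q'$ and a real matrix $T$ such that $Q'T$ is symmetric and the spectrum of $T$ lies in $\re\lambda>0$, with counts $k_+,k_-,k_c$. Add variables $w$ with signature $Q'$, and add $\frac12Q'(\theta(U)+\delta T)w\cdot w$ to $F$. Then $(\vp,0)$ is a pulse, and its linearization is $\cL\oplus(H+\delta T)$. For small $\delta>0$, (A) holds and the unstable eigenvalues are those of $\delta T$, with the same types.
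\end{rem}

\section{Application}
For a scalar equation, every monotone front between stable states is stable \cite{FM}. Theorem \ref{real thm} shows that this fails for (\ref{AI}). Stability is restored by a bound on the slope of the profile.

\begin{theorem}\label{slope thm}
Let $(\hat u,\hat v)$ be a front of (\ref{AI}) satisfying (A), and suppose that $\hat u'$ and $\hat v'$ never vanish. Put $\rho=\sqrt{\sigma/\alpha}\;\hat v'/\hat u'$.
\begin{enumerate}
\item If $0<\rho<1$ everywhere, or $\rho<-1$ everywhere, the front is spectrally stable.
\item If $\rho>1$ everywhere, or $-1<\rho<0$ everywhere, it has a positive eigenvalue.
\end{enumerate}
\end{theorem}

\begin{proof}
The substitution (\ref{swap}) replaces $\rho$ by $-1/\rho$, so we may assume that $\rho>0$. Let $(p,q)$ be the translational eigenfunction, with the sign chosen so that $p,q>0$. Then $q=\rho p$, $L_1p=bq$ and $L_2q=-bp$. For real $x\in H^1$ of compact support, integration by parts gives
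\begin{equation}\label{ground}
\langle L_1(px),px\rangle=\int\big(-p^2x'^2+bpqx^2\big),\qquad
\langle L_2(qx),qx\rangle=\int\big(-q^2x'^2-bpqx^2\big).
\end{equation}
By density and Fatou's lemma,
\[
\langle L_2\psi,\psi\rangle\leq-b\int\rho^{-1}|\psi|^2\qquad(\psi\in H^1).
\]
Thus $L_2<0$, and $\Maslov\leq0$ by Theorem \ref{exact thm}. If $\rho>1$, then $M=\int(p^2-q^2)<0$. Hence $\nu\geq1$, and Theorem \ref{index thm} gives $k_+\geq1$.

If $\rho<1$, then $L_2+b<0$. By Theorem \ref{exact thm}(a), all eigenvalues with $\re\lambda\geq0$ are real and semisimple. For $\lambda\geq0$ and real $\phi\in H^1$, put
\begin{align*}
T_\lambda(\phi)&=\langle(\lambda-L_1)\phi,\phi\rangle+b^2\langle(\lambda-L_2)^{-1}\phi,\phi\rangle\\
&=\max_{\psi\in H^1(\bbR,\bbR)}\big\{\langle(\lambda-L_1)\phi,\phi\rangle+2b\langle\phi,\psi\rangle-\langle(\lambda-L_2)\psi,\psi\rangle\big\}.
\end{align*}
If $\phi=px$ has compact support, the choice $\psi=qx$ and (\ref{ground}) give
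\[
T_\lambda(px)\geq\int(p^2-q^2)(x'^2+\lambda x^2).
\]
Since $T_\lambda$ is continuous on $H^1$, Fatou's lemma extends this to all $px\in H^1$. Now let $(\phi_1,\phi_2)$ be a real eigenfunction with eigenvalue $\lambda\geq0$. Then $\phi_2=b(\lambda-L_2)^{-1}\phi_1$, so $\phi_1\neq0$ and $T_\lambda(\phi_1)=0$. It follows that $\lambda=0$ and that $\phi_1/p$ is constant. Hence $N=0$ and zero is simple.
\end{proof}

We close with the FitzHugh-Nagumo system
\[
u_t=u_{xx}+u(1-u)(u-a)-v,\qquad v_t=v_{xx}+\varepsilon(u-\gamma v),\qquad\varepsilon>0,\ \gamma\geq0.
\]
Here $L_2=\p_z^2-c^2/4-\varepsilon\gamma<0$. So (\ref{additive}) holds for every wave and all parameter values, and spectral stability requires both $\Maslov=0$ and $M>0$. Conversely, by Theorem \ref{exact thm}(c), these two conditions imply stability of a transversely constructed wave whenever $a_1+a_2<c^2/4+\varepsilon\gamma$.

Since $b=\sqrt\varepsilon$ and $f'\leq(1-a+a^2)/3$, parts (a) and (b) give $N=|\Maslov|$ for every pulse or front with
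\[
\frac{c^2}{4}+\varepsilon\gamma\geq\sqrt\varepsilon\qquad\text{or}\qquad\frac{c^2}{2}+\varepsilon\gamma\geq\frac{1-a+a^2}{3}.
\]
The first inequality contains both the fast pulses of \cite{Corn,CJ18}, for which $c$ stays away from zero as $\varepsilon\to0$, and the range $\varepsilon\gamma^2>1$ treated in \cite{Xing}.

\end{document}
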